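# A short proof of Ciucu's factorization formula for centrally symmetric tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu proved that, for a hexagon with certain holes along its horizontal axis, the number of centrally symmetric lozenge tilings is the square of the number of tilings symmetric in both axes. We prove this by expanding a single Lindström–Gessel–Viennot determinant by linearity in its columns. No product formulas, Pfaffians, minor summation formulas or quotient graphs are used, and all cases are treated at once. The argument also refines the identity according to the positions of the lozenges on the vertical axis.

## 1. Introduction

The product formulas for the ten symmetry classes of boxed plane partitions imply several simple relations among these classes. One of them is

$$
SC(a,a,2b)=SSC(a,a,2b)^2, \tag{1.1}
$$

where $SC$ counts the self-complementary plane partitions in a box with the indicated sides, and $SSC$ counts those that are also symmetric (see [13]). In terms of lozenge tilings of the hexagon $H$ with sides $a,a,2b,a,a,2b$, it reads

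$$
\operatorname{M}_{\odot}(H)=\operatorname{M}_{\odot,|}(H)^2. \tag{1.2}
$$

Here $\operatorname{M}_{\odot}$ counts the tilings invariant under rotation by $180^\circ$, and $\operatorname{M}_{\odot,|}$ counts those that are also invariant under reflection in the vertical axis.

The main theorem of Ciucu's paper [6] is that (1.2) still holds when certain holes are made along the horizontal axis. His proof applies the factorization theorem for perfect matchings [5] to a quotient of the dual graph. It then evaluates the two sides by product formulas from two earlier papers and compares the results, separately for even and odd $a$. He asked for a proof that avoids these evaluations.

The closest later work is that of Byun [3]. He showed that the square of the sum of the maximal minors of a matrix $Z$ equals $\det(ZUZ^T)$, where $U$ is upper triangular with 1's on the diagonal and 2's above it (see [4] for generalizations). From this he derived a relation between tilings of regions with and without a free boundary, and a simpler proof of a factorization theorem for hexagons with holes. We therefore do not claim to be the first to avoid the evaluations. Byun's formula rests on Okada's Pfaffian minor summation formula [12], the identity $\operatorname{Pf}^2=\det$, and a lemma on rank one perturbations of skew-symmetric matrices, with even and odd orders treated separately. To pass from it to (1.2), one must also identify the resulting determinant with the number of centrally symmetric tilings.

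The proof given here needs none of these steps. It quotes only the Lindström–Gessel–Viennot lemma and the reflection principle for a single path. The saving comes from never computing a sum over free endpoints. We fix the positions where the paths of a centrally symmetric tiling meet the vertical axis, so that the count is one determinant. After two rounds of column subtractions, the terms in its expansion count pairs of doubly symmetric tilings.

The ideas we use have the following sources. The encoding of the tilings by paths is that of Ciucu and Krattenthaler [7, Section 3]. The expansion is a discrete form of de Bruijn's integration over alternate variables [2]. Superimposing two independent configurations and keeping every second point is a familiar operation in random matrix theory. It appears in a conjecture of Dyson proved by Gunson [10], and was studied systematically by Forrester and Rains [8]. Bornemann and La Croix [1] keep every second point after ordering by absolute value, as we do. Proposition 3.1 below is an analog of these results for tilings.

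## 2. Statement of main result

Draw the triangular lattice with unit edges and with one family of lattice lines vertical. Let $a$ and $b$ be positive integers, and consider the hexagon whose two vertical sides have length $2b$ and whose other four sides have length $a$. Write $\ell_h$ and $\ell_v$ for its horizontal and vertical symmetry axes.

We use coordinates $(t,y)$ with origin at the midpoint of the left side, horizontal unit $\sqrt3/2$ and vertical unit $1/2$. Thus $\ell_h$ is the line $y=0$, and $\ell_v$ is the line $t=a$. The midpoints of the vertical unit edges are the integer points with $t+y$ odd.

Given integers $0<k_1<\dots<k_s\le a/2$, with $s\ge0$, remove from the hexagon the triangles of side two with vertices

$$
(2k_i-2,0),\quad(2k_i,2),\quad(2k_i,-2)\qquad(i=1,\dots,s),
$$

together with their mirror images in $\ell_v$. As in [6], the resulting region is denoted by $H_{a,2b}(k_1,\dots,k_s)$.

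If $1\le d\le a$ and $d\equiv a\pmod 2$, we may also remove the central lattice rhombus of side $d$, with vertices $(a\pm d,0)$ and $(a,\pm d)$. This gives the region $H_{a,2b}(k_1,\dots,k_s;d)$.

**Theorem 2.1** (Ciucu [6]). *For all parameters as above,*

$$
\operatorname{M}_{\odot}(H_{a,2b}(k_1,\dots,k_s))=\operatorname{M}_{\odot,|}(H_{a,2b}(k_1,\dots,k_s))^2 \tag{2.1}
$$

*and*

$$
\operatorname{M}_{\odot}(H_{a,2b}(k_1,\dots,k_s;d))=\operatorname{M}_{\odot,|}(H_{a,2b}(k_1,\dots,k_s;d))^2. \tag{2.2}
$$

In [6, Theorem 2.1], the second identity is stated for odd $a$ and $d$, written there as $2a-1$ and $2x-1$.

## 3. Proof of Theorem 2.1

Let $H$ be either of the two regions, and put $d=0$ if there is no rhombus. If $d>0$, then $a-d$ is even, so a triangular hole that overlaps the rhombus lies inside it. We discard such holes from the list.

*Step 1: From tilings to paths.* By a *half-tiling* we mean a tiling of the left half of $H$ in which lozenges may protrude halfway across $\ell_v$. A *path* has steps $(1,1)$ and $(1,-1)$, and may have length zero.

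In each lozenge with two vertical sides, join the midpoints of these sides. This standard construction identifies half-tilings with systems of vertex-disjoint paths in $H$ that end on $\ell_v$ and start at

$$
(0,\pm1),(0,\pm3),\dots,(0,\pm(2b-1))\quad\text{and}\quad(2k_1,\pm1),\dots,(2k_s,\pm1).
$$

(If $2k_s=a$, the last two paths have length zero.)

For such a system, staying in $H$ is equivalent to having all endpoints satisfy $|y|\ge d$. Indeed, no path can cross a slanted side of the hexagon. A path that enters a triangular hole, or the left half of the rhombus, must go on to the vertical side of that triangle. There it either meets another starting point or ends with $|y|<d$.

To make all starting points alike, extend the path starting at $(0,\pm(2j+1))$ backwards in a straight line to $(-2j,\pm1)$, for $j=0,\dots,b-1$. These segments are forced in any disjoint system with the new starting points. For $j\ge1$, the path from $(-2j,1)$ must avoid $(-2j+2,\pm1)$, so it begins with two up steps. It is then immediately above the path from $(-2j+2,1)$, which by induction goes straight up until $t=0$, so it must do the same. The lower paths behave symmetrically.

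The starting points are now

$$
(t_1,-1),\ (t_1,1),\ \dots,\ (t_n,-1),\ (t_n,1), \tag{3.1}
$$

where $n=b+s$ and $t_1<\dots<t_n\le a$ are even. Call a system of $2n$ disjoint paths from these points to $\ell_v$ a *family*. The ordinates of its endpoints form its *end set*. They are integers of the same parity as $a+1$, and we call such integers *heights*. Let $N(S)$ be the number of families with end set $S$, and let $N_0(S)$ be the number of these that do not touch $\ell_h$.

A half-tiling fits together with its image under rotation by $180^\circ$ exactly when its end set satisfies $S=-S$. Since $|S|=2n$ is even, this means that $S=R\cup-R$ for a set $R$ of $n$ positive heights. Hence

$$
\operatorname{M}_{\odot}(H)=\sum_{R:\ \min R\ge d}N(R\cup-R). \tag{3.2}
$$

The tilings counted by $\operatorname{M}_{\odot,|}(H)$ are those symmetric in both axes. Every half-tiling fits together with its mirror image in $\ell_v$, so these tilings correspond to the half-tilings symmetric in $\ell_h$. In such a half-tiling no path touches $\ell_h$, since it would meet its own mirror image. Thus $\operatorname{M}_{\odot,|}(H)$ counts the systems of $n$ disjoint paths from the points $(t_i,1)$ that stay above $\ell_h$ and end at heights at least $d$. Placing one such system above $\ell_h$ and the mirror image of another below it gives

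$$
\operatorname{M}_{\odot,|}(H)^2=\sum_{S:\ \min_{y\in S}|y|\ge d}N_0(S), \tag{3.3}
$$

where $S$ runs over sets of $2n$ nonzero heights.

*Step 2: Comparing the two sums.* Order the nonzero heights by increasing absolute value, placing $-y$ immediately before $y$ for each $y>0$. Denote this order by $\prec$. For $S=\{y_1\prec y_2\prec\dots\prec y_{2n}\}$, put

$$
\operatorname{alt}(S)=\{|y_1|,|y_3|,\dots,|y_{2n-1}|\}.
$$

This is a set of $n$ distinct positive heights, and its least element is $\min_{y\in S}|y|$. By (3.2) and (3.3), Theorem 2.1 follows by summing the next identity over all $R$ with $\min R\ge d$.

**Proposition 3.1.** *For every set $R=\{r_1<\dots<r_n\}$ of positive heights,*

$$
N(R\cup-R)=\sum_{S:\ \operatorname{alt}(S)=R}N_0(S). \tag{3.4}
$$

*Proof.* Let $p_y\in\mathbb Z^{2n}$ be the column vector listing the numbers of paths from the points (3.1), in that order, to $(a,y)$. Let $q_y$ be the same vector for paths that do not touch $\ell_h$. Both vanish for large $|y|$.

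The Lindström–Gessel–Viennot lemma [11], [9] concerns vertices $A_1,\dots,A_m$ and $E_1,\dots,E_m$ of a finite acyclic directed graph. It states that the determinant of the matrix counting paths from $A_i$ to $E_j$ equals $\sum\operatorname{sgn}\sigma$. The sum is over all permutations $\sigma$ and all systems of vertex-disjoint paths joining $A_{\sigma(j)}$ to $E_j$ for $j=1,\dots,m$.

If the endpoints of a family are listed from bottom to top, its permutation is even. This is because the paths keep their vertical order as $t$ increases, and each new pair $(t_i,-1),(t_i,1)$ enters that order in two adjacent places.

Suppose instead that the end set is listed as $S=\{y_1\prec\dots\prec y_{2n}\}$. A positive $y_l$ is larger than all its $l-1$ predecessors, and a negative $y_l$ is smaller than all of them. So the list has $\sum_{l:\,y_l<0}(l-1)$ inversions. Applying the lemma with and without the vertices on $\ell_h$, we get

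$$
\det(p_{y_1},\dots,p_{y_{2n}})=(-1)^{\nu(S)}N(S),\qquad
\det(q_{y_1},\dots,q_{y_{2n}})=(-1)^{\nu(S)}N_0(S), \tag{3.5}
$$

where $\nu(S)$ is the number of negative terms among $y_2,y_4,\dots,y_{2n}$.

Next we relate the two kinds of columns. Fix $i$, and let $w(z)=w(-z)$ be the number of sequences of $a-t_i$ signs $\pm1$ with sum $z$. For a height $y>0$, the reflection principle gives the following entries.

| starting point | $p_{-y}$ | $p_y$ | $q_{-y}$ | $q_y$ |
|---|---|---|---|---|
| $(t_i,-1)$ | $w(y-1)$ | $w(y+1)$ | $w(y-1)-w(y+1)$ | $0$ |
| $(t_i,1)$ | $w(y+1)$ | $w(y-1)$ | $0$ | $w(y-1)-w(y+1)$ |

Hence, for every positive height $r$,

$$
p_{-r}-p_r=q_{-r}-q_r,\qquad p_r=\sum_{y\succeq r}q_y, \tag{3.6}
$$

the second identity by telescoping.

By (3.5), we have $N(R\cup-R)=\det(p_{-r_1},p_{r_1},\dots,p_{-r_n},p_{r_n})$. Subtract each column $p_{r_j}$ from the column $p_{-r_j}$. Then, for $j=1,\dots,n-1$ in turn, subtract $p_{r_{j+1}}$ from $p_{r_j}$. By (3.6), the result is

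$$
N(R\cup-R)=\det\Big(q_{-r_1}-q_{r_1},\ \sum_{r_1\preceq y\prec r_2}q_y,\ \ \dots,\ \ q_{-r_n}-q_{r_n},\ \sum_{r_n\preceq y}q_y\Big). \tag{3.7}
$$

Expand (3.7) by linearity in the columns. The terms are $(-1)^{\mu}\det(q_{y_1},\dots,q_{y_{2n}})$, where

$$
y_{2j-1}=\pm r_j,\qquad r_j\preceq y_{2j}\prec r_{j+1}
$$

(with no upper bound for $j=n$), and $\mu$ is the number of positive terms among $y_1,y_3,\dots,y_{2n-1}$. Terms with a repeated column vanish. Since $-r$ immediately precedes $r$, the remaining sequences are exactly those with $y_1\prec\dots\prec y_{2n}$ and $|y_{2j-1}|=r_j$ for all $j$.

There is thus one term for each $S$ with $\operatorname{alt}(S)=R$, and by (3.5) it equals $(-1)^{\mu+\nu(S)}N_0(S)$. The set $S$ has $\mu+n-\nu(S)$ positive elements, while a family that avoids $\ell_h$ has exactly $n$ endpoints above it. So $\mu=\nu(S)$ whenever $N_0(S)\ne0$, and every term equals $N_0(S)$. This proves (3.4), and with it Theorem 2.1. $\square$

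## 4. Concluding remarks and open problems

Proposition 3.1 says more than Theorem 2.1. Choose two doubly symmetric tilings independently and uniformly at random. Merge the positive heights at which their paths meet $\ell_v$ into one weakly increasing list, and keep its first, third, fifth, … entries. The resulting set has the same distribution as the set of positive heights of a uniformly random centrally symmetric tiling. The central rhombus only restricts the first entry, which is why it needs no separate argument.

For example, in $H_{6,2}(2)$ the counts by set of positive heights are as follows.

| heights | $\{1,3\}$ | $\{1,5\}$ | $\{1,7\}$ | $\{3,5\}$ | $\{3,7\}$ | total |
|---|---|---|---|---|---|---|
| symmetric in both axes | 4 | 5 | 1 | 5 | 1 | 16 |
| centrally symmetric | 112 | 105 | 3 | 35 | 1 | 256 |

A pair of doubly symmetric tilings yields $\{1,3\}$ exactly when at least one of the two has heights $\{1,3\}$, and indeed $16^2-12^2=112$.

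The expansion of (3.7) has no cancellation, but our proof is not bijective, because it passes through determinants and column subtractions. We do not know a simple bijection for (3.4). The proposition suggests looking for one that takes a family with end set $S$ avoiding $\ell_h$ to a family with end set $\operatorname{alt}(S)\cup-\operatorname{alt}(S)$. One may also ask whether the two identities of [6] that involve cyclic symmetry have refinements of the same kind.
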